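\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\za}{z_A}
\newcommand{\zl}{z_L}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{A weighting proof of separation for\\augmented Zarankiewicz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The augmented Zarankiewicz number $\za(m,n)$ counts the cells of a
$C_4$-free binary matrix together with compatible pairs of further cells.
The limited number $\zl(m,n)$ requires the $C_4$-free matrix to be as
large as possible. Lebedev proved that the two differ by at least
$(1/30-o(1))mn$ when $n\le m=o(n^2)$, using a polynomial certificate
verified by computer.

We give a short proof that can be checked by hand. Every row and column
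spreads a budget evenly over its occupied cells, and the
arithmetic--geometric mean inequality bounds what each pair receives.
This gives the slightly stronger estimate
\[
 \zl(m,n)\le\left(\frac{3}{8\sqrt[3]{2}}+o(1)\right)mn,
 \qquad \frac{3}{8\sqrt[3]{2}}=0.2976\ldots.
\]
We also recover the lower bound $mn/4-o(mn)$ and the separation at
$m=n=1893$. A second weighting gives Lebedev's two-term expansion of
$\za(m,n)$ without a stability theorem.
\end{abstract}

\section{Introduction and definitions}
The parameters $\za$ and $\zl$ were defined by Qi, Cui, and Xu as lower
bounds for the sum-of-squares rank of biquadratic forms, and the question
whether they coincide was raised in the same
paper~\cite[Remark 2.5]{framework}. Lebedev~\cite{lebedev} showed that
they do not. Below quadratic row growth he separated them by a positive
fraction of $mn$ and found the second term of $\za$. Later papers compare
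parameters defined by weaker compatibility
conditions~\cite{lebedev2,qicui}. We know of no other proof of the
original separation.

The hard part is the upper bound for $\zl$. Over a largest $C_4$-free
matrix, every added pair has either two nearly disjoint rows or two
nearly disjoint columns, but the alternative may vary from pair to pair.
In~\cite{lebedev} this is handled by a degree-moment inequality, obtained
from a randomized acceptance rule, and by two bivariate polynomial
inequalities whose verification involves $5103$ Bernstein coefficients.
We replace all of this by one double count.

The definitions are those of~\cite[Section 2]{framework}, in the
terminology of~\cite{lebedev}. Let $m\ge n\ge2$. A \emph{base} is a set
$E_1\subseteq[m]\times[n]$ of \emph{fixed} cells that is $C_4$-free,
meaning that it contains no $2\times2$ subgrid. It is \emph{maximum} if
it has the largest possible size $z(m,n)$. A \emph{configuration} adds a
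family $E_2$ of \emph{selected pairs}, each made of two distinct cells
that may share a row or a column. Fixed cells and cells of selected pairs
are \emph{occupied}, and the others are \emph{empty}. Every selected pair
$\{(r,c),(r',c')\}$ must satisfy three conditions.
\begin{itemize}
\item[(S)] Neither of its cells is fixed or belongs to another selected pair.
\item[(C2)] If $r\ne r'$ and $c\ne c'$, then $(r,c')$ or $(r',c)$ is empty.
\item[(C3)] It has no \emph{witness}: a cell $(x,y)$ with
$x\notin\{r,r'\}$ and $y\notin\{c,c'\}$ such that
$(x,y),(x,c),(x,c'),(r,y),(r',y)$ are all occupied.
\end{itemize}
Put $F=|E_1|$ and $T=|E_2|$, so that $E=F+2T$ cells are occupied. Then
$\za(m,n)$ is the largest value of $F+T$, and $\zl(m,n)$ is its largest
value when the base is maximum.

A \emph{line} is a row or a column. Write $\Gamma(r)$ for the set of
columns in which row $r$ is occupied and $\Gamma(c)$ for the set of rows
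in which column $c$ is occupied. Their sizes are the degrees $d_r$ and
$e_c$, while $b_r$ counts only the fixed cells of row $r$. Condition (C3)
says that the \emph{witness rectangle}
\[
 \bigl((\Gamma(c)\cap\Gamma(c'))\setminus\{r,r'\}\bigr)\times
 \bigl((\Gamma(r)\cap\Gamma(r'))\setminus\{c,c'\}\bigr)
\]
of each selected pair contains only empty cells.

Asymptotic notation refers to a sequence with $n\to\infty$ and
$n\le m=o(n^2)$, and is uniform over the bases, lines and pairs
concerned. In this regime $m=o(n\sqrt m)$, and $n\sqrt m$ is both
$o(n^2)$ and $o(mn)$.

\subsection{Separation and the second term}
Put $\gamma=3/(8\sqrt[3]{2})$. Since $2>(5/4)^3$, we have $\gamma<3/10$
and $1/3-\gamma>1/30$.

\begin{theorem}[Separation]\label{thm:separation}
For $n\to\infty$ and $n\le m=o(n^2)$,
\[
 \frac{mn}{4}-o(mn)\le\zl(m,n)\le\gamma mn+o(mn),\qquad
 \za(m,n)-\zl(m,n)\ge\left(\frac13-\gamma\right)mn-o(mn).
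\]
Moreover, for $N=1893$,
\[
 \za(N,N)\ge1{,}226{,}667>1{,}222{,}878\ge\zl(N,N).
\]
\end{theorem}

This contains~\cite[Theorem 1]{lebedev}, which has $3/10$ in place of
$\gamma$ and $1{,}223{,}138$ in place of $1{,}222{,}878$. The next
statement is~\cite[Theorem 2]{lebedev}. It is not needed for separation.

\begin{theorem}[Two-term expansion]\label{thm:expansion}
For $n\to\infty$ and $n\le m=o(n^2)$,
\[
 \za(m,n)=\frac{mn}{3}+\left(\frac1{\sqrt6}+o(1)\right)n\sqrt m,
\]
and all configurations with $F+T=\za(m,n)$ satisfy
\[
 F=\left(\sqrt{\frac23}+o(1)\right)n\sqrt m,\qquad
 E=\frac{2mn}{3}+o(n\sqrt m).
\]
\end{theorem}

\subsection{Methods and earlier work}

\paragraph{Methods.}
The upper bounds rest on a standard identity: the reciprocal of a line's
degree, summed over the occupied cells of that line, equals one (see the
proof of~\cite[Lemma 5.1]{liuning} for a recent use). What is new is the
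choice of weights. Those of Lemma~\ref{lem:light} give the asymptotic
separation, and plain reciprocals give the finite one. The weights of
Lemma~\ref{lem:pivot} give a form of Lebedev's moment inequality whose
slack can be read directly. They take the place of the stability theorem
and the clean-hole lemma of~\cite[Section 4]{lebedev}.

\paragraph{Borrowed ideas.}
The reduction from maximum bases to nearly disjoint lines is Lebedev's,
although Lemma~\ref{lem:base} has a shorter proof than his. The
three-block construction and its use at $N=1893$ are also his, with a
graph of Lv, Lu, and Fang~\cite{llf} as the base. Lemma~\ref{lem:quarter}
is his bare-anchor construction, simplified by pairing the rows
arbitrarily. For Theorem~\ref{thm:expansion} we follow his plan of
counting from a pivot row and bounding $E$ and $F$ separately. All these
ingredients are proved below. The only outside facts we assume are the
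prime number theorem and the existence of planes of prime order.

\paragraph{Organization.}
Section~\ref{sec:light} contains the main double count, and
Section~\ref{sec:blocks} the constructions for $\za$.
Section~\ref{sec:separation} proves Theorem~\ref{thm:separation}, with the
quarter bound deferred to Section~\ref{sec:quarter}.
Section~\ref{sec:expansion} proves Theorem~\ref{thm:expansion}.

\section{Density of light pairs}\label{sec:light}
Suppose the two rows of a pair have no occupied column in common. Then
one of them misses a column of largest degree. If that degree is small,
the pair receives much from its two columns. If it is large, few rows
miss the column, and we can afford to raise their budgets. One choice of
weights covers both situations.

For $0<\epsilon\le1$, call a pair $\{(r,c),(r',c')\}$ \emph{row-light} if
$|\Gamma(r)\cap\Gamma(r')|\le\epsilon^2n$, and \emph{column-light} if
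$|\Gamma(c)\cap\Gamma(c')|\le\epsilon^2m$.

\begin{lemma}[Light pairs]\label{lem:light}
If a binary $m\times n$ matrix contains $T$ disjoint pairs of occupied
cells, each row-light or column-light, then
\[
 T\le(\gamma+4\epsilon)mn+m+n.
\]
\end{lemma}
\begin{proof}
Consider the $\lceil\epsilon n\rceil$ columns of largest degree. By
averaging, one of them, say $y$, lies in $\Gamma(r)\cap\Gamma(r')$ for at
most $\epsilon T$ row-light pairs. Set those pairs aside, together with
all pairs having a cell in one of these columns. Choose a row $x$ in the
same way and set aside the corresponding pairs. Since $2T\le mn$, at most
$3\epsilon mn+m+n$ pairs are set aside in all. The matrix is not changed.

Put $v=\max\{1/2,e_y/m\}$. Give row $r$ the budget $\alpha_r=1$ if
$r\in\Gamma(y)$, and $\alpha_r=2v\ge1$ otherwise. The average budget is
\[
 1+(2v-1)(1-v)\le\frac98.
\]
Define column budgets $\beta_c\ge1$ from $x$ in the same way. Give each
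occupied cell $(r,c)$ the weight
\[
 \frac{\alpha_rn}{d_r}+\frac{\beta_cm}{e_c}.
\]
The total weight is at most $n\sum_r\alpha_r+m\sum_c\beta_c\le9mn/4$.

Take a remaining row-light pair. One of its rows, say $r'$, lies outside
$\Gamma(y)$, and both of its columns have degree at most $vm$. Also
$d_r+d_{r'}\le(1+\epsilon^2)n$. By the arithmetic--geometric mean
inequality, its two cells have total weight at least
\[
 \frac n{d_r}+\frac{2vn}{d_{r'}}+\frac2v
 \ge3\left(\frac{4n^2}{d_rd_{r'}}\right)^{1/3}
 \ge\frac{6\sqrt[3]{2}}{1+\epsilon^2}.
\]
By symmetry the same holds for a remaining column-light pair. As
$(9/4)/(6\sqrt[3]{2})=\gamma$, at most
$(1+\epsilon^2)\gamma mn\le(\gamma+\epsilon)mn$ pairs remain.
\end{proof}

\section{The unrestricted constructions}\label{sec:blocks}
Every lower bound for $\za$ that we need comes from Lebedev's three-block
pattern. Fix disjoint sets $R_1,R_2,R_3$ of $\lfloor m/3\rfloor$ rows and
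disjoint sets $C_1,C_2,C_3$ of $\lfloor n/3\rfloor$ columns.

\begin{lemma}[Three blocks]\label{lem:blocks}
Suppose a base with $F$ cells lies in the blocks $R_i\times C_j$ with
$i\ne j$, and has as many cells in $R_i\times C_j$ as in $R_j\times C_i$.
Then $\za(m,n)\ge3\lfloor m/3\rfloor\lfloor n/3\rfloor+F/2$.
\end{lemma}
\begin{proof}
For $i<j$, match the nonfixed cells of $R_i\times C_j$ with those of
$R_j\times C_i$ in any way. The diagonal blocks stay empty, which gives
(C2). If $k$ is the third index, the witness rectangle is
$R_k\times C_k$, which gives (C3). Finally
$F+2T=6\lfloor m/3\rfloor\lfloor n/3\rfloor$.
\end{proof}

\begin{lemma}[Lv--Lu--Fang {\cite[Theorem 4]{llf}}]\label{lem:graph}
For each odd prime $p$ there is a tripartite graph with parts of size
$p(p-1)/2$ in which every vertex has $(p-1)/2$ neighbors in each other
part, and no two vertices have two common neighbors.
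\end{lemma}
\begin{proof}
Let $V_i$, $i\in\mathbb Z_3$, be copies of
$\{1,\ldots,(p-1)/2\}\times\mathbb F_p$. Join $(s,x)\in V_i$ to
$(t,y)\in V_{i+1}$ when $y=x+st$. Negating the first coordinates in
$V_{i-1}$ identifies $V_{i+1}\cup V_{i-1}$ with
$\mathbb F_p^*\times\mathbb F_p$, and the neighborhood of $(s,x)\in V_i$
becomes $\{(t,x+st):t\ne0\}$. This gives the degrees. Distinct affine
lines meet at most once, so two vertices of one part have at most one
common neighbor. If two vertices of different parts had two common
neighbors, these would both lie in the third part and would themselves
have two common neighbors.
\end{proof}

Hence every submatrix of the adjacency matrix of this graph is $C_4$-free.

\section{Separation for subquadratic row counts}\label{sec:separation}
We first recall the classical estimates~\cite{kst,reiman}. Two columns of
a base share at most one row, so $\sum_rb_r(b_r-1)\le n(n-1)$. By
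Cauchy--Schwarz, $F(F-m)\le mn^2$, and so in all dimensions
\begin{equation}\label{eq:kst}
 F\le m+n\sqrt m.
\end{equation}
In our regime, take a prime $p\le\sqrt m$ with $p\sim\sqrt m$. The
incidences between the $p^2$ points of $\mathbb F_p^2$ and
$\min\{n,p^2\}$ of its lines form a base with
$p\min\{n,p^2\}\sim n\sqrt m$ cells. Thus $z(m,n)\sim n\sqrt m$.

A maximum base therefore has almost no room to spare in~\eqref{eq:kst},
and we can apply that bound to its pieces. A similar deletion argument
bounds column degrees in~\cite[Section 3]{lebedev2}.

\begin{lemma}\label{lem:base}
In a maximum base, every rectangle without fixed cells has area $o(mn)$,
and every row has $o(n)$ fixed cells.
\end{lemma}
\begin{proof}
Any $b$ columns contain at least $b\sqrt m-o(n\sqrt m)$ fixed cells,
because the others contain at most $m+(n-b)\sqrt m$. If these $b$ columns
have no fixed cell in some $a$ rows, they contain at most
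\[
 m+b\sqrt{m-a}\le m+b\sqrt m-\frac{ab}{2\sqrt m}
\]
fixed cells, so $ab=o(mn)$. If instead one row is fixed in all $b$
columns, every other row is fixed in at most one of them. They then
contain at most $b+m=o(n\sqrt m)$ fixed cells, so $b=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Lemma~\ref{lem:quarter} below gives $\zl(m,n)\ge mn/4-o(mn)$. For the
upper bound, fix $0<\epsilon\le1$ and a configuration on a maximum base.
By Lemma~\ref{lem:base}, each witness rectangle has area $o(mn)$. Adding
at most two rows and two columns to it shows that, for large $n$, every
selected pair satisfies
\[
 |\Gamma(c)\cap\Gamma(c')|\cdot|\Gamma(r)\cap\Gamma(r')|\le\epsilon^4mn.
\]
So every pair is row-light or column-light. Since $F=o(mn)$ and
$\epsilon$ is arbitrary, Lemma~\ref{lem:light} gives
$\zl(m,n)\le\gamma mn+o(mn)$. Lemma~\ref{lem:blocks} with the empty base
gives $\za(m,n)\ge mn/3-O(m)$, and the gap follows.

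\step{The finite lower bound.}
Let $N=1893=3\cdot631$. For $p=37$, the graph of Lemma~\ref{lem:graph} is
$36$-regular with $666$ vertices in each part. Deleting $35$ vertices from
each part leaves at least $1998\cdot18-105\cdot36=32{,}184$ edges. With
the remaining adjacency matrix as base, Lemma~\ref{lem:blocks} gives
\[
 \za(N,N)\ge3\cdot631^2+32{,}184=1{,}226{,}667.
\]

\step{The finite upper bound.}
As $N=43^2+43+1$, the projective plane of order $43$ gives
$z(N,N)\ge44N$. Since $\sum_rb_r(b_r-1)\le N\cdot44\cdot43$, convexity
forces every row of a maximum base to have exactly $44$ fixed cells, and
likewise every column. We show that $T\le602N$, which gives
$\zl(N,N)\le646N=1{,}222{,}878$.

Consider a selected pair with an $a\times b$ witness rectangle. For each
of the other $N-a$ rows, count its fixed cells in the $b$ columns of the
rectangle. These counts sum to $44b$, and their squares sum to at most
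$b(b-1)+44b$. Hence $(44b)^2\le(N-a)b(b+43)$. As $44^2=N+43$, we obtain
the known non-incidence bound~\cite{haemers,stinson}
\begin{equation}\label{eq:plane}
 (a+43)(b+43)\le43\cdot44^2=83{,}248,
\end{equation}
which is trivial for $b=0$. Let $d^*_r=d_r-44$ and $e^*_c=e_c-44$ count
the selected cells of a line. From $e_c+e_{c'}\le N+a+2$ and
$d_r+d_{r'}\le N+b+2$ we get
\begin{equation}\label{eq:reciprocals}
 \frac1{e^*_c}+\frac1{e^*_{c'}}\ge\frac4{1807+a},\qquad
 \frac1{d^*_r}+\frac1{d^*_{r'}}\ge\frac4{1807+b}.
\end{equation}
Summed over all selected pairs, each left side is at most $N$.

Suppose first that some line, say column $y$, has at most $110$ empty
cells. At most $111N$ pairs have a cell in column $y$ or in the row of
one of these empty cells. For any other pair, $y$ is a column of the
witness rectangle, so $a\le110$. The first inequality
in~\eqref{eq:reciprocals} gives $T\le111N+1917N/4<602N$.

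Otherwise every line has at most $N-111-44=1738$ selected cells. Take any
pair, and by symmetry let $b\le a$. By~\eqref{eq:plane} we have $b\le245$,
and $b\le29$ if $a>1100$. According as $a\le1100$ or $a>1100$, the four
reciprocals in~\eqref{eq:reciprocals} sum to at least
\[
 \frac4{2907}+\frac4{2052}=\frac{29}{8721}
 \qquad\text{or}\qquad
 \frac2{1738}+\frac4{1836}=\frac{1328}{398871}.
\]
Both numbers exceed $1/301$, so $T\le301\cdot2N=602N$.
\end{proof}

\section{A quarter on every maximum base}\label{sec:quarter}
We cut most of the grid into $2\times2$ blocks and select one diagonal in
almost every block. A selected pair then has at most one possible
witness. It lies in a row that receives no selected cell, so the base
alone decides whether it is occupied.

\begin{lemma}\label{lem:quarter}
Every maximum base extends to a configuration with $T\ge mn/4-o(mn)$.
\end{lemma}
\begin{proof}
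We have
\[
 \sum_{(r,c)\in E_1}(b_r-2)=\sum_rb_r(b_r-2)\ge F^2/m-2F=n^2-o(n^2).
\]
So for some column $y_0$, the set $A$ of rows fixed in $y_0$ satisfies
$\sum_{r\in A}(b_r-2)\ge n-o(n)$. No other column is fixed in two rows of
$A$, so $\sum_{r\in A}(b_r-1)\le n-1$, and therefore $|A|=o(n)$.

For each $r\in A$, form $\lfloor(b_r-1)/2\rfloor\ge(b_r-2)/2$ disjoint
pairs from its fixed columns other than $y_0$, and call $r$ their
\emph{anchor}. This gives $n/2-o(n)$ disjoint column pairs. Form
$m/2-o(m)$ disjoint pairs from the rows outside $A$ in any way. A row
pair and a column pair span a $2\times2$ block. Reject the block if it
contains a fixed cell, or if its two rows and its anchor are all fixed in
one column. In every other block, select one diagonal.

The first rule rejects at most $F=o(mn)$ blocks. For the second, note that
a given row pair has at most one common fixed column, which is not $y_0$.
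At most one row of $A$ is fixed in that column, and by
Lemma~\ref{lem:base} it anchors $o(n)$ column pairs. Hence $o(mn)$ blocks
are rejected in all, and $T=mn/4-o(mn)$.

The other diagonal of a used block is empty, so (S) and (C2) hold.
Suppose $(x,y)$ is a witness for the pair in
$\{r,r'\}\times\{c,c'\}$. If one of $(x,c),(x,c')$ were selected, the
other would be empty. So both are fixed, and $x$ is the anchor of
$\{c,c'\}$. In the same way $(r,y)$ and $(r',y)$ are both fixed. The
anchor has no selected cell, so $(x,y)$ is fixed too, and the block was
rejected. This proves (C3).
\end{proof}

\section{The unrestricted expansion}\label{sec:expansion}
We now weight the cells as seen from one \emph{pivot} row $x$. Put
$t_{xr}=|\Gamma(x)\cap\Gamma(r)|$, and for an occupied cell $(r,c)$ define
\[
 w_x(r,c)=
 \begin{cases}
 (d_x+2)/t_{xr},&r\ne x\text{ and }c\in\Gamma(x),\\
 3,&\text{otherwise}.
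 \end{cases}
\]
Every weight is at least one. The weight of a pair is the sum over its
two cells. Let $\sigma_x$ be the total weight of the selected pairs minus
$4T$, and put $W(f)=\sum_xw_x(f)$ for a fixed cell $f$.

\begin{lemma}[Pivot weights]\label{lem:pivot}
In any configuration and for any pivot $x$, every selected pair has weight
at least four. Moreover,
\begin{gather}
 \sigma_x+4T+\sum_{f\in E_1}w_x(f)
 \le md_x+3\sum_{c\notin\Gamma(x)}e_c+5m,\label{eq:pivot}\\
 2m\Bigl(E-\frac{2mn}3\Bigr)+3\sum_c\Bigl(e_c-\frac{2m}3\Bigr)^2
 +\sum_{f\in E_1}\bigl(W(f)-2m\bigr)\le5m^2.\label{eq:summed}
\end{gather}
\end{lemma}
\begin{proof}
A pair with a cell of weight three has weight at least four. For any
other pair, $x\notin\{r,r'\}$ and $c,c'\in\Gamma(x)$. Then (C3) gives
$\Gamma(x)\cap\Gamma(r)\cap\Gamma(r')\subseteq\{c,c'\}$, so
$t_{xr}+t_{xr'}\le d_x+2$. Its two weights thus satisfy
\begin{equation}\label{eq:harmonic}
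 1/w+1/w'\le1,
\end{equation}
which implies $w+w'\ge4$.

The left side of~\eqref{eq:pivot} is the weight of all occupied cells.
Within the columns $\Gamma(x)$, each row $r\ne x$ carries weight at most
$d_x+2$, and row $x$ carries at most $3n\le3m$. This
proves~\eqref{eq:pivot}. Summing over $x$ and using $\sigma_x\ge0$ gives
\[
 4mT+\sum_{f\in E_1}W(f)\le mE+3\sum_ce_c(m-e_c)+5m^2.
\]
Substitute $2T=E-F$ and complete the square to get~\eqref{eq:summed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Take a prime $p\le\sqrt{2m/3}$ with $p\sim\sqrt{2m/3}$. Each part of the
graph in Lemma~\ref{lem:graph} has at most $\lfloor m/3\rfloor$ vertices.
Keep all rows of its adjacency matrix, and
$L=\min\{p(p-1)/2,\lfloor n/3\rfloor\}\sim n/3$ columns from each part.
After padding with zeros, every off-diagonal block has $L(p-1)/2$ fixed
cells. Lemma~\ref{lem:blocks} shows that an optimal configuration has
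\begin{equation}\label{eq:lower}
 E+F=2\za(m,n)\ge\frac{2mn}3+\bigl(\sqrt{2/3}-o(1)\bigr)n\sqrt m.
\end{equation}
All the assertions follow from~\eqref{eq:lower} once we prove, for every
optimal configuration,
\begin{equation}\label{eq:goals}
 E\le\frac{2mn}3+o(n\sqrt m),\qquad
 F\le\bigl(\sqrt{2/3}+o(1)\bigr)n\sqrt m.
\end{equation}

\step{Typical lines.}
By~\eqref{eq:kst} and~\eqref{eq:lower}, $F=O(n\sqrt m)$ and
$E\ge2mn/3-o(mn)$. The last sum in~\eqref{eq:summed} is at least
$-2mF=-o(m^2n)$. Hence~\eqref{eq:summed} and Cauchy--Schwarz give
\[
 E=\frac{2mn}3+o(mn),\qquad T=\frac{mn}3+o(mn),\qquad
 \sum_c\Bigl|e_c-\frac{2m}3\Bigr|=o(mn).
\]
In particular $\sum_{c\notin\Gamma(x)}e_c=\frac23m(n-d_x)+o(mn)$ for every
row $x$, and~\eqref{eq:pivot} yields
\begin{equation}\label{eq:slack}
 \sigma_x+m(d_x-2n/3)\le o(mn).
\end{equation}
So all row degrees are at most $2n/3+o(n)$, which is also their average.
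We may therefore choose $\epsilon\to0$ such that all but $\epsilon m$
rows have $|d_x-2n/3|\le\epsilon n$, and all but $\epsilon n$ columns
have $|e_c-2m/3|\le\epsilon m$. Call these lines \emph{typical}, and call
a cell typical if both its lines are. By~\eqref{eq:kst}, at most
$2m+(\sqrt\epsilon+\epsilon)n\sqrt m=o(n\sqrt m)$ fixed cells are not
typical.

\step{The view from a typical row.}
Let $x$ be typical. Then $\sigma_x=o(mn)$ by~\eqref{eq:slack}. So for
some $\eta\to0$ independent of $x$, all but $o(mn)$ pairs avoid row $x$
and have weight at most $4+\eta$. These pairs are of two kinds.
\begin{itemize}
\item Exactly one cell lies in the columns $\Gamma(x)$. It has weight
$1+o(1)$, so its row $r$ has $t_{xr}=2n/3+o(n)$. Let $S_x$ be the set of
rows arising in this way.
\item Both cells lie in the columns $\Gamma(x)$. By~\eqref{eq:harmonic}
each has weight $2+o(1)$, so its row $r$ has $t_{xr}=n/3+o(n)$. Let $H_x$
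be the set of rows arising in this way.
\end{itemize}
The columns outside $\Gamma(x)$ contain $2mn/9+o(mn)$ occupied cells.
Hence there are $2mn/9+o(mn)$ pairs of the first kind and $mn/9+o(mn)$ of
the second. Row $r$ has just $t_{xr}$ occupied cells in the columns
$\Gamma(x)$, so $|S_x|\ge m/3-o(m)$ and $|H_x|\ge2m/3-o(m)$. As the two
sets are disjoint,
\begin{equation}\label{eq:sizes}
 |S_x|=m/3+o(m),\qquad |H_x|=2m/3+o(m).
\end{equation}

Now let $c\in\Gamma(x)$ be typical. At most $m$ pairs have a cell in
column $c$. Every other pair of the second kind has a row outside
$\Gamma(c)$, since $(x,c)$ is not a witness for it. Counting these cells
as before gives $|H_x\setminus\Gamma(c)|\ge m/3-o(m)$. This accounts for
all but $o(m)$ of the empty cells of column $c$, and so
\begin{equation}\label{eq:split}
 |S_x\cap\Gamma(c)|=m/3+o(m),\qquad |H_x\cap\Gamma(c)|=m/3+o(m).
\end{equation}

\step{The bound on $E$.}
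Let $f=(r,c)$ be a typical fixed cell. Its weight $w_x(f)$ is three for
$x\notin\Gamma(c)$, at least one for $x\in S_r\cap\Gamma(c)$, and
$2+o(1)$ for typical $x\in H_r\cap\Gamma(c)$. Each of these three classes
has $m/3+o(m)$ rows, by~\eqref{eq:split}, so $W(f)\ge2m-o(m)$. Only
$o(n\sqrt m)$ fixed cells are not typical. Thus the last sum
in~\eqref{eq:summed} is at least $-o(mn\sqrt m)$. Since also
$m^2=o(mn\sqrt m)$, the first bound in~\eqref{eq:goals} follows.

\step{The bound on $F$.}
For a typical row $r$, let $B_r$ be the set of typical columns in which
it is fixed. Cauchy--Schwarz on $S_r$ and on $H_r$,
with~\eqref{eq:sizes} and~\eqref{eq:split}, gives
\[
 \sum_{c,c'\in B_r}|\Gamma(c)\cap\Gamma(c')|
 =\sum_x|\Gamma(x)\cap B_r|^2
 \ge\Bigl(\frac13+\frac16-o(1)\Bigr)m|B_r|^2.
\]
For typical columns, the number
$\tau_{cc'}=|\Gamma(c)\cap\Gamma(c')|-(1/3-2\epsilon)m$ lies in $[0,m]$.
Two distinct columns belong to at most one common set $B_r$. Summing over
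typical $r$, we therefore obtain
\begin{align*}
 \Bigl(\frac16-o(1)\Bigr)m\sum_r|B_r|^2
 &\le mF+\sum_{c,c'\text{ typical}}\tau_{cc'}\\
 &\le\sum_xd_x^2-\frac{mn^2}3+o(mn^2)
 \le\Bigl(\frac19+o(1)\Bigr)mn^2.
\end{align*}
Thus $\sum_r|B_r|^2\le(2/3+o(1))n^2$, and by Cauchy--Schwarz there are at
most $(\sqrt{2/3}+o(1))n\sqrt m$ typical fixed cells. Adding the other
$o(n\sqrt m)$ fixed cells completes the proof of~\eqref{eq:goals}.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:separation} shows that the coefficient $1/30$
of~\cite{lebedev} is not optimal. Whether $\zl(m,n)/(mn)$ converges in
this regime remains open, and we do not claim that $\gamma$ is best
possible.

\paragraph{A limit of the method.}
Lightness alone cannot bring the upper bound down to $1/4$. Take disjoint
row sets $R_1,R_2$ of size $m/3$ and $R_1',R_2'$ of size $m/6$, and
disjoint column sets $C_1,C_2$ of size $2n/5$ and $C_0$ of size $n/5$.
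Match $R_1\times C_1$ with $R_2\times C_2$, then $R_1\times C_0$ with
$R_2'\times C_2$, and $R_2\times C_0$ with $R_1'\times C_1$. Leave all
other cells empty. Each of these $4mn/15$ pairs has disjoint rows or
disjoint columns. A proof that $\zl(m,n)\sim mn/4$ would thus have to use
more about the base than the lightness it forces.

\end{document}
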